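\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf d}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\As}{\mathcal A_{\mathrm{sym}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\pf}{\noindent{\it Proof}. }
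\newcommand{\epf}{\quad$\blacksquare$\vspace{2mm}}

\begin{document}

\begin{center}\LARGE\bf
DE RHAM COHOMOLOGY\\[2mm] OF CONFIGURATION SPACES\\[2mm] WITH GIBBS MEASURE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The reduced $L^2$-cohomology of the configuration space over a Riemannian manifold $X$ is studied for interacting particles. For Gibbs measures with bounded local energy that satisfy a convexity condition, it is computed in all degrees. In a pure phase it is the supercommutative Hilbert algebra over the $L^2$-cohomology of $X$, as was previously known for the Poisson measure. For translation invariant measures on $\R^d$ with finite Fisher information, the Lennard-Jones gas included, the first cohomology is shown to vanish at every temperature and activity. Two counterexamples show that the Poisson formula does not extend to all invariant Gibbs measures in higher degrees.
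\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification}. 58A12, 58A14, 60G55, 82B21.

\tableofcontents

\section{Introduction}

Let $X$ be a connected Riemannian manifold of infinite volume, and let $\Gamma_X$ be the space of its locally finite subsets. The subject of this paper is the reduced $L^2$-cohomology $\HH^n_\mu$ of $\Gamma_X$ when $\mu$ is the Gibbs measure of a system of interacting particles.

For free particles the answer is known. Albeverio, Daletskii and Lytvynov \cite{ADL} proved that, if $X$ is complete, stochastically complete and oriented, then the Poisson measure $\pi$ satisfies
\begin{equation}\label{poisson}
\bigoplus_{n\ge0}\HH^n_\pi\simeq\As(\KK),\qquad \KK=\KK^{(1)}\oplus\dots\oplus\KK^{(\dim X)}.
\end{equation}
Here $\KK^{(k)}$ is the space of square-integrable harmonic $k$-forms on $X$, and $\As(\KK)$ is the supercommutative Hilbert tensor algebra over $\KK$. They posed the case of a Gibbs measure as an open problem, and suggested that the cohomology might provide invariants of such measures.

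The de Rham complex of a Gibbs measure and its Laplacians were subsequently constructed by Albeverio, Daletskii, Kondratiev and Lytvynov \cite{ADKL}. The vanishing theorem of that paper concerns the Bochner Laplacian and does not determine the cohomology. Von Neumann dimensions of the spaces \eqref{poisson} were found in \cite{AD}. To our knowledge, $\HH^n_\mu$ with $n\ge1$ has not been computed for an interacting system. The proof in \cite{ADL} separates the variables in the Hodge--de Rham Laplacian, and an interaction destroys this separation.

Two other lines of work are close to ours. The first is the Bochner method. It was applied to forms over flat infinite-dimensional spaces in \cite{Shi,Ar}, and we borrow the boson--fermion formalism of \cite{Ar}. Bochner identities for adding and removing particles were used to estimate spectral gaps in \cite{KL,BCDP,KKO}; in particular, positive definiteness of the Mayer function appears in \cite{KKO}. The second is Varadhan's description of closed 1-forms in the theory of hydrodynamic limits \cite{Var,BS}. That theory deals with translation invariant forms and relies on spectral gap estimates, whereas our forms are square summable over the particles.

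The paper is organized as follows. In Section~2 we define the complex. As on a finite-dimensional manifold, the exterior derivative has two natural closed versions. We write $\HH^n_\mu$ for the cohomology of the weak (distributional) derivative, and $\HH^n_{\mu,\min}$ for that of the closure from smooth local forms, which is the choice made in \cite{ADL,ADKL}.

In Section~3 we assume that the energy of adding one particle is bounded, and that a matrix of Mayer functions is bounded and uniformly positive. Our main result, Theorem~\ref{main}, is the isomorphism
\begin{equation}\label{formula}
\HH^n_\mu\simeq L^2(\Gamma_X,\mathcal T,\mu)\otimes\As^n(\KK),\qquad n\ge0,
\end{equation}
where $\mathcal T$ is the tail $\sigma$-algebra. No further condition is put on $X$, and the interaction need not be smooth or of finite range. If $X$ is complete and $\mathcal T$ is trivial, the same formula holds for $\HH^n_{\mu,\min}$, so that \eqref{poisson} is a special case. The theorem covers, for instance, the Widom--Rowlinson model at high temperature and arbitrary activity. The idea is to change the scalar product on forms to an equivalent one, for which the Bochner identity contains neither the curvature of $X$ nor derivatives of the interaction.

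One would like \eqref{formula} to hold with no restriction on the strength of the interaction, at least for invariant measures. Section~4 treats degree one. On an amenable covering of a compact manifold, and for an invariant measure with finite Fisher information, a closed 1-form without periods is a limit of exact forms (Theorem~\ref{degone}). In particular,
\[
\HH^1_\mu=0
\]
for the Lennard-Jones gas in $\R^3$ at all temperatures and activities. The proof is an entropy argument and uses no mixing.

Section~5 shows that the unrestricted statement is false in higher degrees. There is a $\Z^d$-invariant measure on $\Gamma_{\R^d}$, with arbitrarily small local energy and an interaction of infinite range, for which $\HH^2_\mu\ne0$. There is also a periodic 4-manifold on which every sufficiently singular repulsive pair potential of finite range gives $\HH^5_\mu\ne0$, although \eqref{poisson} has no odd part. Both examples work for either derivative. Thus the cohomology can distinguish Gibbs measures from the Poisson measure, as was suggested in \cite{ADL}.

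We close the introduction with the questions that we do not settle.

1. A nonzero pair potential has unbounded local energy, so Theorem~\ref{main} does not apply to it. For smooth pair potentials and $n\ge2$, formula \eqref{formula} remains open even at low activity.

2. Theorem~\ref{degone} is proved for the weak derivative. It carries over to $\HH^1_{\mu,\min}$ whenever the two derivatives agree on functions, which is a separate problem.

3. The class in degree five comes from the sphere of relative positions of two nearby particles. Such classes are familiar in the homology of finite configuration spaces of even-dimensional manifolds \cite{BCT}. It would be interesting to find all the cohomology of a singular potential in these terms.

\section{Gibbs measures and differential forms over a configuration space}

Throughout, $X$ is a connected smooth Riemannian manifold without boundary and of infinite volume. We write $\Omega_0(X)$ for the smooth compactly supported forms and $\delta$ for the codifferential. The operator $d$ acts in $L^2\Omega(X)$ on its maximal domain, so its adjoint is the closure of $\delta|_{\Omega_0(X)}$. We set
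\[
\KK^{(k)}:=\Ker d_k\ominus\overline{\Ran d_{k-1}}
=\big(\Ran d_{k-1}+\delta\Omega_0^{k+1}(X)\big)^\perp,\qquad \KK:=\bigoplus_{k\ge1}\KK^{(k)}.
\]
If $X$ is complete, $\Omega_0(X)$ is a core for $d$, and $\KK^{(k)}$ consists of all harmonic forms in $L^2\Omega^k(X)$. The form $\omega_1(x_1)\wedge\dots\wedge\omega_m(x_m)$ on $X^m$ is denoted by $\omega_1\times\dots\times\omega_m$.

For $\gamma\in\Gamma_X$ and $\bar x=(x_1,\dots,x_m)$, we write $\gamma\pm\bar x$ for $\gamma$ with these points added or removed. Further, $\gamma_\Lambda:=\gamma\cap\Lambda$, and $\gamma^{(m)}$ is the set of $m$-tuples of distinct points of $\gamma$. By a {\it Gibbs measure\/} we mean a probability measure $\mu$ on $\Gamma_X$, with expectation $\E$, that satisfies the Georgii--Nguyen--Zessin identity \cite{NZ}
\begin{equation}\label{gnz}
\E\sum_{\bar x\in\gamma^{(m)}}f(\bar x,\gamma-\bar x)=\E\int_{X^m}f(\bar x,\gamma)\rho_m(\bar x,\gamma)\,d\bar x,\qquad f\ge0.
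\end{equation}
This is the class considered in \cite{ADKL}. The case $m=1$ implies the others, with $\rho:=\rho_1$ and $\rho_m(\bar x,\gamma)=\prod_i\rho(x_i,\gamma+x_1+\dots+x_{i-1})$. The function $-\log\rho$ is the local energy. For a pair potential $\phi$ and activity $z$, one has $\rho(x,\gamma)=z\exp(-\sum_{y\in\gamma}\phi(x,y))$.

We always assume that, for a.e.\ $\gamma$, the function $\rho_m(\cdot,\gamma)$ is locally bounded away from zero on a set $O_m(\gamma)$. In the {\it regular case\/}, $O_m(\gamma)=X^m$. In the {\it singular case\/}, meant for potentials that blow up at collisions, $O_m(\gamma)$ consists of the $m$-tuples of distinct points of $X\setminus\gamma$.

Three standard consequences of \eqref{gnz} will be used without comment.
\begin{enumerate}
\item[(i)] A property of a.e.\ $\gamma$ also holds for $\gamma+\bar x$, for a.e.\ $(\gamma,\bar x)$, and for $\gamma\setminus\Lambda$, for a.e.\ $\gamma$, when $\Lambda$ is relatively compact.
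\item[(ii)] Given $\gamma\setminus\Lambda$ and $|\gamma_\Lambda|=m$, the points in $\Lambda$ have a density proportional to $\rho_m(\cdot,\gamma\setminus\Lambda)$.
\item[(iii)] A function $F$ agrees a.e.\ with a $\mathcal T$-measurable one if and only if $D_xF(\gamma):=F(\gamma+x)-F(\gamma)$ vanishes for a.e.\ $(\gamma,x)$.
\end{enumerate}

Following \cite{ADL}, put $T_\gamma\Gamma_X:=\bigoplus_{x\in\gamma}T_xX$. An $n$-form is a measurable section $\gamma\mapsto W(\gamma)\in\wedge^n(T_\gamma\Gamma_X)$, and $L^2_\mu\Omega^n$ is the space of forms with $\|W\|^2:=\E|W|^2<\infty$. We give wedge products of orthonormal vectors the norm one, which differs from \cite{ADL} by a constant in each degree. Basic examples are
\begin{equation}\label{poly}
W_{\omega_1,\dots,\omega_m}(\gamma):=\sum_{\bar x\in\gamma^{(m)}}\omega_1(x_1)\wedge\dots\wedge\omega_m(x_m).
\end{equation}

Let $W^\gamma_m$ be the pullback of $W$ under the map $X^m\ni\bar x\mapsto\gamma+\bar x$, that is, the component of $W(\gamma+\bar x)$ in $\wedge^n(T_{\bar x}X^m)$. For compact $K$, \eqref{gnz} gives
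\[
\E\Big[1_{\{|\gamma_K|\le N\}}\int_{K^m}|W_m^\gamma|^2\rho_m\,d\bar x\Big]\le(N+m)^m\|W\|^2 .
\]
Hence $W^\gamma_m\in L^2_{\rm loc}(O_m(\gamma))$ for a.e.\ $\gamma$. Moreover, convergence in $L^2_\mu\Omega^n$ implies, along a subsequence, convergence of the pullbacks in $L^2_{\rm loc}$ for a.e.\ $\gamma$.

\begin{definition}\label{weak}\rm
Let $W\in L^2_\mu\Omega^n$ and $U\in L^2_\mu\Omega^{n+1}$. We write $\dd_nW=U$ if, for all $m$ and a.e.\ $\gamma$, the equality $dW_m^\gamma=U_m^\gamma$ holds on $O_m(\gamma)$ in the sense of distributions.
\end{definition}

By the preceding remarks $\dd_n$ is closed, and $\dd_{n+1}\dd_n=0$. We set
\[
\HH^n_\mu:=\Ker\dd_n\big/\,\overline{\Ran\dd_{n-1}}.
\]

A form $W$ is called {\it smooth and local\/} if $W(\gamma)=W(\gamma_K)$ for some compact $K$, the forms $W_m^\varnothing$ are smooth on $X^m$, and their covariant derivatives of each order $\ge0$ are bounded by a polynomial in $m$. If the variables $|\gamma_K|$ have all moments, these forms lie in $\Dom\dd$. The closure of the restriction of $\dd$ to them is denoted by $\dd^{\min}$, and its reduced cohomology by $\HH^n_{\mu,\min}$.

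\section{De Rham complex of a measure with bounded local energy}

For distinct $x,y\in\gamma$, define the effective pair potential and the {\it Mayer matrix\/} by
\[
\phi_\gamma(x,y):=\log\frac{\rho(x,\gamma-x-y)}{\rho(x,\gamma-x)},\qquad
M_{xy}(\gamma):=1-e^{-\phi_\gamma(x,y)},\qquad M_{xx}(\gamma):=1.
\]
The matrix is symmetric because $\rho_2$ is. In this section we work in the regular case and assume that, for some $c\ge1$:
\begin{enumerate}
\item[(A1)] $c^{-1}\le\rho\le c$;
\item[(A2)] for a.e.\ $\gamma$, $c^{-1}\le M(\gamma)\le c$ as a quadratic form on the finitely supported vectors of $\ell^2(\gamma)$.
\end{enumerate}
For the Poisson measure, $\rho=1$ and $M$ is the identity.

\subsection{Difference operators and a Bochner inequality}

Let $\LL:=L^2(\Gamma_X,\mu)$. For $f\in C_0^\infty(X)$, put
\[
S(f)F(\gamma):=\int f(x)F(\gamma+x)\,dx,\qquad D(f):=S(f)-\int f\,dx .
\]
These operators commute with each other. By \eqref{gnz}, the formal adjoint of $S(f)$ is
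\[
S(f)^*F(\gamma)=\sum_{x\in\gamma}\frac{f(x)F(\gamma-x)}{\rho(x,\gamma-x)}.
\]

Let the compact set $K$ contain the support of $f$. By \eqref{gnz} and (A1), $S(f)$ maps the functions supported on $\{|\gamma_K|=k\}$ to those supported on $\{|\gamma_K|=k-1\}$, with norm at most $\sqrt{ck}\,\|f\|$. So $D(f)$ and $D(f)^*$ preserve the space $\LL_K$ of those $F\in\LL$ that vanish when $|\gamma_K|$ is large, and they are closed on their maximal domains. Fix a smooth $\theta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The same norm bound gives
\begin{equation}\label{cut}
\big\|[D(f),\theta(|\gamma_K|/k)]\big\|=O(k^{-1/2}),
\end{equation}
and likewise for $D(f)^*$.

\begin{lemma}\label{comm}
Let $f_1,\dots,f_l\in C_0^\infty(X)$ be supported in $K$, and let $F_1,\dots,F_l\in\LL_K$. Then
\[
\Big\|\sum_iD(f_i)^*F_i\Big\|^2-\sum_{i,j}\big(D(f_j)F_i,D(f_i)F_j\big)
\]
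lies between $c^{-2}\Sigma$ and $c^2\Sigma$, where $\Sigma:=\sum_{i,j}(f_i,f_j)(F_i,F_j)$. Furthermore,
\begin{equation}\label{upper}
\|D(f)^*F\|\le c\,\|f\|\,\|F\|\qquad\text{if $F\in\LL$ and $D(f)F=0$.}
\end{equation}
\end{lemma}

\pf The expression involves only the commutators $[D(f_i),D(f_j)^*]$, so we may replace $D$ by $S$. For $x\in\gamma$, let $V_x:=\sum_if_i(x)F_i(\gamma-x)/\rho(x,\gamma-x)$. The first term is $\E\sum_{x,y\in\gamma}V_xV_y$. By \eqref{gnz} with $m=2$, the second is
\[
\E\sum_{x\ne y}V_xV_y\,\frac{\rho(x,\gamma-x)\rho(y,\gamma-y)}{\rho_2(x,y,\gamma-x-y)}
=\E\sum_{x\ne y}V_xV_y\,e^{-\phi_\gamma(x,y)}.
\]
Their difference is $\E\sum_{x,y}M_{xy}V_xV_y$. Now apply (A2), and then apply (A1) to
\[
\E\sum_xV_x^2=\E\int\Big(\sum_if_i(x)F_i(\gamma)\Big)^2\rho(x,\gamma)^{-1}dx .
\]
To get \eqref{upper}, take $l=1$ and $F_1=\theta(|\gamma_K|/k)F$, and use \eqref{cut}.\epf

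For a real graded Hilbert space $\mathfrak h=\bigoplus_{k\ge1}\mathfrak h^k$, let $\As(\mathfrak h)$ be the Hilbert space of graded symmetric tensors over $\mathfrak h$, and let $\As^n(\mathfrak h)$ be its part of total degree $n$. This is the Fock space which is bosonic over the even part of $\mathfrak h$ and fermionic over the odd part. For homogeneous $h$, the creation and annihilation operators $a^*(h)$, $a(h)$ are bounded on each $\As^n(\mathfrak h)$. The graded commutator of $a(h)$ and $a^*(h')$ is $(h,h')$. We write $h_1\cdots h_m:=a^*(h_1)\cdots a^*(h_m)1$.

By a {\it finite complex\/} we mean a finite-dimensional graded Euclidean space $P=\bigoplus_{k\ge0}P^k$ with a differential $d_P$ of degree one, where $P^0$ is a subspace of $C_0^\infty(X)$ with the $L^2$ scalar product. Put $P^+:=\bigoplus_{k\ge1}P^k$, and let $q$ be the odd derivation of $\As(P^+)$ that extends $d_P$. Choose orthonormal bases $(f_l)$ of $P^0$ and $(e_i)$ of $P^1$. In $\LL\otimes\As(P^+)$, define
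\[
Q_P:=q+\partial,\qquad \partial:=\sum_lD(f_l)\,a^*(d_Pf_l)=\sum_iD(d_P^*e_i)\,a^*(e_i),
\]
with the maximal domain in each degree. Then $Q_P$ is closed and $Q_P^2=0$. Let $K$ contain the supports of all elements of $P^0$. By \eqref{cut}, $Q_P^*$ is the formal adjoint on its maximal domain, and $\LL_K\otimes\As^n(P^+)$ is dense in the degree $n$ part of $\Dom Q_P\cap\Dom Q_P^*$ for the joint graph norm. It is convenient to put
\[
a(f):=D(f)\qquad\text{for $f$ of degree zero.}
\]

\begin{lemma}\label{bochner}
Let $P$ be a finite complex.

{\rm 1)} For homogeneous $g\in P$ and $w\in\Dom Q_P\cap\Dom Q_P^*$,
\begin{equation}\label{boch}
\|a(d_Pg)w\|^2+\|a(d_P^*g)w\|^2\le c^2\|g\|^2\big(\|Q_Pw\|^2+\|Q_P^*w\|^2\big).
\end{equation}

{\rm 2)} If $u'\in\Dom Q_P$ and $u''\in\Dom Q_P^*$ have the same degree, there is $w$ with $Q_Pw=Q_Pu'$, $Q_P^*w=Q_P^*u''$ and $\|w-u'\|\le\|u''-u'\|$.
\end{lemma}

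\pf 1) We may assume that $w$ has coefficients in $\LL_K$. The operator $q$ anticommutes with $a(e_i)$, because $d_PP^+$ has no component of degree one. Hence $\{Q_P,Q_P^*\}=\{q,q^*\}+\{\partial,\partial^*\}$, where braces denote the anticommutator. The first summand is the second quantization of the Laplacian of the complex $P^+$. Therefore, with $g$ running through a homogeneous orthonormal basis of $P$,
\[
(w,\{q,q^*\}w)=\sum_{\deg g\ge1}\|a(d_Pg)w\|^2+\sum_{\deg g\ge2}\|a(d_P^*g)w\|^2 .
\]
With $D_i:=D(d_P^*e_i)$, the anticommutation relations give
\[
\{\partial,\partial^*\}=\sum_iD_i^*D_i+\sum_{i,j}a^*(e_i)a(e_j)[D_i,D_j^*].
\]
The first sum contributes $\sum_{\deg g=1}\|a(d_P^*g)w\|^2$. To the second we apply Lemma~\ref{comm}, coordinate by coordinate, with $F_i=a(e_i)w$. Its contribution is at least
\[
c^{-2}\sum_{i,j}(d_P^*e_i,d_P^*e_j)\big(a(e_i)w,a(e_j)w\big)=c^{-2}\sum_{\deg g=0}\|a(d_Pg)w\|^2 .
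\]
Since any homogeneous unit vector can be included in the basis, \eqref{boch} follows.

2) Take $w:=u'+R(u''-u')$, where $R$ is the orthogonal projection onto $\Ker Q_P$. Then $w-u'\in\Ker Q_P$, and $w-u''\in(\Ker Q_P)^\perp\subset\Ker Q_P^*$.\epf

\subsection{Exterior differentiation in the Fock representation}

Let $\mathfrak h:=\bigoplus_{k\ge1}L^2\Omega^k(X)$. Define $I\colon L^2_\mu\Omega^n\to\LL\otimes\As^n(\mathfrak h)$ by
\[
\big((IW)(\gamma),\omega_1\cdots\omega_m\big)=\int_{X^m}\langle W_m^\gamma,\omega_1\times\dots\times\omega_m\rangle\,d\bar x,\qquad\deg\omega_i\ge1 .
\]
This is the map used in \cite{ADL,ADKL}, but we leave the weights $\rho_m$ out of the target space. Let $\widetilde W^\gamma_m$ be the part of $W_m^\gamma$ that has positive degree in every variable. By \eqref{gnz},
\[
\|W\|^2=\sum_{m\le n}\frac1{m!}\,\E\int|\widetilde W_m^\gamma|^2\rho_m\,d\bar x,\qquad
\|IW\|^2=\sum_{m\le n}\frac1{m!}\,\E\int|\widetilde W_m^\gamma|^2\,d\bar x .
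\]
So, by (A1), $I$ is a bounded isomorphism. If $F$ is $\mathcal T$-measurable, then $I^{-1}(F\otimes h_1\cdots h_m)=FW_{h_1,\dots,h_m}$.

Put $Q:=I\dd I^{-1}$ and $Q_{\min}:=I\dd^{\min}I^{-1}$. Reduced cohomology does not change when the norm is replaced by an equivalent one. Hence $I^{-1}$ induces a bounded isomorphism
\begin{equation}\label{harm}
\Ker Q\cap\Ker Q^*\cap\big(\LL\otimes\As^n(\mathfrak h)\big)\simeq\HH^n_\mu,
\end{equation}
and similarly for $Q_{\min}$. All adjoints below refer to the scalar product of $\LL\otimes\As(\mathfrak h)$.

A finite-dimensional graded subspace $P\subset\Omega_0(X)$ is called a {\it $\delta$-complex\/} if $\delta P\subset P$, and a {\it $d$-complex\/} if $dP\subset P$. In both cases it is a finite complex with $d_P:=\Pi_Pd$. Here $\Pi_P$ is the orthogonal projection onto $P$, and the same symbol stands for the projection onto $\LL\otimes\As(P^+)$.

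\begin{lemma}\label{max}
One has $Qu=u'$ if and only if $Q_P\Pi_Pu=\Pi_Pu'$ for every $\delta$-complex $P$. The operators $Q_P^*$ extend one another as the $\delta$-complex $P$ grows, and $Q^*$ is the closure of their union.
\end{lemma}

\pf In Definition~\ref{weak} it is enough to test against a countable family of products $\omega_1\times\dots\times\omega_m$ with homogeneous $\omega_i\in\Omega_0(X)$. If all $\omega_i$ have positive degree, the resulting identity reads
\begin{equation}\label{test}
(u'(\gamma),\omega_1\cdots\omega_m)=\sum_i(-1)^{\deg\omega_1+\dots+\deg\omega_{i-1}}\,T_i(\gamma).
\end{equation}
Here $T_i=(u,\omega_1\cdots\delta\omega_i\cdots\omega_m)$ if $\deg\omega_i\ge2$. If $\deg\omega_i=1$, integration over $x_i$ produces the operator $S(\delta\omega_i)=D(\delta\omega_i)$, and $T_i$ is the scalar product of $D(\delta\omega_i)u$ with the product of the remaining factors. The identities in which some $\omega_i$ are functions follow from \eqref{test} by applying the operators $S(\omega_i)$.

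The identities \eqref{test} with all $\omega_i\in P$ say precisely that $Q_P\Pi_Pu=\Pi_Pu'$. This proves the first assertion. The formal adjoint of $Q_P$ is built from $d_P^*=\delta|_P$, so the operators $Q_P^*$ are consistent. The first assertion now says that $Q$ is the adjoint of their union.\epf

For a $d$-complex $P$, let $\mathcal C(P)$ be the set of $u\in\Dom Q_P$ such that $D(f)u=0$ for all $f\in C_0^\infty(X)$ orthogonal to $P^0$. These sets increase with $P$.

\begin{lemma}\label{min}
Let $\mathcal T$ be trivial. For every $d$-complex $P$, we have $\mathcal C(P)\subset\Dom Q_{\min}$, and $Q_{\min}=Q_P$ on $\mathcal C(P)$. The union of the sets $\mathcal C(P)$ is a core for $Q_{\min}$.
\end{lemma}

\pf This is proved in the Appendix.\epf

\subsection{Harmonic forms and structure of $L^2$-cohomologies}

\begin{theorem}\label{main}
Let $\mu$ satisfy {\rm(A1)} and {\rm(A2)}, and let $n\ge0$.

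{\rm 1)} The map that sends $F\otimes h_1\cdots h_m$ to the class of $FW_{h_1,\dots,h_m}$ extends to a bounded isomorphism
\[
L^2(\Gamma_X,\mathcal T,\mu)\otimes\As^n(\KK)\simeq\HH^n_\mu .
\]

{\rm 2)} If $X$ is complete and $\mathcal T$ is trivial, the same map gives $\As^n(\KK)\simeq\HH^n_{\mu,\min}$.
\end{theorem}

\pf Put $\mathbf K:=L^2(\Gamma_X,\mathcal T,\mu)\otimes\As^n(\KK)$. By \eqref{harm}, we have to identify $\mathbf K$ with the space of harmonic elements of degree $n$.

{\it Step 1: elements of $\mathbf K$ are harmonic.} Let $u=F\otimes h_1\cdots h_m$ with $\mathcal T$-measurable $F$ and $h_i\in\KK$. For a $\delta$-complex $P$ and $g\in\Dom d$, we have
\begin{equation}\label{proj}
\Pi_Pdg=d_P\Pi_Pg .
\end{equation}
Also, $D(f)F=0$ for all $f$. Thus $Qu=0$ by Lemma~\ref{max}.

Since $d^*h_i=0$, we can choose $\omega_i\in\Omega_0(X)$ with $\omega_i\to h_i$ and $\delta\omega_i\to0$ in $L^2$. By Lemma~\ref{max}, $Q^*(F\otimes\omega_1\cdots\omega_m)$ is a sum of $m$ terms. The $i$th term contains the factor $\delta\omega_i$ if $\deg\omega_i\ge2$, and the coefficient $D(\delta\omega_i)^*F$ if $\deg\omega_i=1$. By \eqref{upper}, all terms tend to zero. Hence $Q^*u=0$.

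{\it Step 2: a criterion for membership in $\mathbf K$.} Suppose that $u$ has degree $n$ and that
\begin{equation}\label{crit}
a(dg)u=0,\qquad a(\delta\omega)u=0
\end{equation}
for all homogeneous $g\in\Dom d$ and $\omega\in\Omega_0(X)$. Then $a(h)u=0$ for all $h\in\mathfrak h\ominus\KK$, so $u\in\LL\otimes\As^n(\KK)$.

Let $F$ be a coefficient of $u$. The case $\deg\omega=1$ of \eqref{crit} shows that $x\mapsto F(\gamma+x)$ has zero gradient. As $X$ is connected, $D_xF=G$ does not depend on $x$. Thus $G=D(f)F\in L^1(\mu)$ whenever $\int f=1$. Let $\Psi$ be a bounded function of $\gamma_K$, with $K$ compact, and let $f$ be supported outside $K$. Then $D(f)\Psi=0$, and \eqref{upper} gives
\[
|\E[G\Psi]|=|(F,D(f)^*\Psi)|\le c\,\|f\|\,\|F\|\,\|\Psi\| .
\]
Since $X$ has infinite volume, $\|f\|$ can be made arbitrarily small. Hence $G=0$, the function $F$ is $\mathcal T$-measurable, and $u\in\mathbf K$.

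{\it Step 3: proof of\/} 1). Let $Qu=Q^*u=0$. Fix $g$ and $\omega$ as in \eqref{crit}, and let $\eps>0$. By Lemma~\ref{max}, there are a $\delta$-complex $P\ni\omega$ and $u''\in\Dom Q_P^*$ with $\|u''-u\|<\eps$ and $\|Q_P^*u''\|<\eps$. The element $u':=\Pi_Pu$ satisfies $Q_Pu'=0$, and it is within $\eps$ of both $u$ and $u''$. Lemma~\ref{bochner} and \eqref{proj} provide $w$ with
\[
\|w-u\|<2\eps,\qquad\|a(dg)w\|\le c\eps\|g\|,\qquad\|a(\delta\omega)w\|\le c\eps\|\omega\| .
\]
Letting $\eps\to0$, we obtain \eqref{crit}.

{\it Step 4: proof of\/} 2). By completeness, each $h\in\KK$ is a limit of forms $\omega\in\Omega_0(X)$ with $d\omega\to0$. Hence $\mathbf K\subset\Ker Q_{\min}$. By Step~1, also $\mathbf K\subset\Ker Q^*\subset\Ker Q_{\min}^*$.

Conversely, let $Q_{\min}u=Q_{\min}^*u=0$. The case $n=0$ follows from 1), so let $n\ge1$. Fix a homogeneous $\omega\in\Omega_0(X)$ and $\eps>0$. By Lemma~\ref{min}, there are a $d$-complex $P$ containing $\omega$ and $\delta\omega$, and an element $u'\in\mathcal C(P)$, with $\|u'-u\|<\eps$ and $\|Q_Pu'\|<\eps$. To find an almost coclosed approximation of $u$, we enlarge $P$.

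Choose increasing finite-dimensional spaces $L_j\subset C_0^\infty(X)$ orthogonal to $P^0$, such that every $f\in C_0^\infty(X)$ orthogonal to $P^0$ is a uniform limit of elements of $\bigcup L_j$ supported in a common compact set. Let $L_j'$ be an abstract isometric copy of $L_j$, placed in degree one. Define a finite complex
\[
P_j:=P\oplus L_j\oplus L_j',\qquad d_{P_j}|_P=d,\qquad d_{P_j}f=jf',\quad d_{P_j}f'=0\quad(f\in L_j),
\]
and write $Q_j:=Q_{P_j}$. Then $Q_ju'=Q_Pu'$ and $\Pi_PQ_j\subset Q_P\Pi_P$.

Let $\psi_j$ minimize $\|\Pi_Pu-Q_j\psi\|^2+\|\psi\|^2$, and put $u_j'':=\Pi_Pu-Q_j\psi_j$. The Euler equation is $Q_j^*u_j''=\psi_j$. It implies $Q_j^*\psi_j=0$ and
\begin{equation}\label{euler}
\|\psi_j\|^2+\|Q_j\psi_j\|^2=(u,Q_P\Pi_P\psi_j)\le\|u\|^2 .
\end{equation}
By \eqref{boch} with $g=f'$, we have $\|D(f)\psi_j\|\le cj^{-1}\|f\|\,\|u\|$ for $f\in L_j$. So a subsequence of $\Pi_P\psi_j$ converges, weakly in the graph of $Q_P$, to some $\psi\in\mathcal C(P)$. By Lemma~\ref{min}, the middle term of \eqref{euler} tends to $(u,Q_{\min}\psi)=0$ along this subsequence. Thus, for some $j$,
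\[
\|u_j''-\Pi_Pu\|<\eps,\qquad\|Q_j^*u_j''\|<\eps .
\]
Apply Lemma~\ref{bochner} to $P_j$, $u'$ and $u_j''$, noting that $d_{P_j}\omega=d\omega$ and $d_{P_j}^*\omega=\delta\omega$. We get $w$ with $\|w-u\|<3\eps$ and
\[
\|a(d\omega)w\|^2+\|a(\delta\omega)w\|^2\le2c^2\eps^2\|\omega\|^2 .
\]
Let $\eps\to0$. Since $\Omega_0(X)$ is a core for $d$, \eqref{crit} follows.\epf

\begin{remark}\rm
For the Poisson measure, $\mathcal T$ is trivial and $I$ is unitary. Part 2) is then the theorem of \cite{ADL}, without the assumptions of stochastic completeness and orientability.
\end{remark}

\begin{corollary}
Assume {\rm(A1)} and {\rm(A2)}. If $\mathcal T$ is trivial and all $\beta_k:=\dim\KK^{(k)}$ are finite, then
\[
\sum_{n\ge0}t^n\dim\HH^n_\mu=\prod_{k\ {\rm odd}}(1+t^k)^{\beta_k}\prod_{k\ge2\ {\rm even}}(1-t^k)^{-\beta_k}.
\]
\end{corollary}

By the Schur test, (A2) holds if the sums $\sum_{y\ne x}|M_{xy}|$ are bounded by a constant smaller than one. It is therefore enough that
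\begin{equation}\label{dob}
\sup_{\gamma}\,\sup_{x\in\gamma}\sum_{y\in\gamma-x}|\phi_\gamma(x,y)|<\log2 .
\end{equation}

\begin{example}\label{wr}\rm
{\bf The Widom--Rowlinson model} \cite{WR}. Let $B_x$ be the ball of a fixed radius around $x$, and suppose that $\vol B_x\le v$ for all $x$. Let
\[
\rho(x,\gamma)=z\exp\Big(-\beta\vol\Big(B_x\setminus\bigcup_{y\in\gamma}B_y\Big)\Big).
\]
Condition (A1) is clear. We have $\phi_\gamma(x,y)=-\beta v_{xy}$, where $v_{xy}$ is the volume covered by $B_x$ and $B_y$ and by no other ball of the configuration. Since $\sum_yv_{xy}\le v$, Theorem~\ref{main} applies for $-1<\beta v<\log2$ and every $z>0$.
\end{example}

\begin{example}\rm
{\bf Saturating interactions.} Consider the formal energy
\[
\beta\int_X\Phi(T_\gamma(s))\,ds,\qquad T_\gamma(s):=\sum_{x\in\gamma}\psi(x,s).
\]
Assume that $0\le\psi\le1$, that the integrals of $\psi$ in either variable are at most $v$, that $\Phi'$ is bounded, and that $|\Phi''(t)|\le(2+t)^{-1}$. Then (A1) holds, and
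\[
|\phi_\gamma(x,y)|\le|\beta|\int\psi(x,s)\psi(y,s)\,T_\gamma(s)^{-1}ds .
\]
So \eqref{dob} holds for $|\beta|v<\log2$, again at every activity.
\end{example}

\section{The first cohomology of an invariant measure}

In this section, $X$ is a normal Riemannian covering of a compact manifold with infinite amenable deck group $G$. The basic case is $X=\R^d$, $G=\Z^d$. We drop (A1) and (A2), and consider a $G$-invariant Gibbs measure with the following properties:
\begin{enumerate}
\item[(B1)] for a.e.\ $\gamma$ and all $m$, $\rho_m(\cdot,\gamma)$ is positive and locally Lipschitz on $O_m(\gamma)$, and in the singular case $\dim X\ge3$;
\item[(B2)] $\E\int_K\big(\rho+|\nabla_x\rho|^2/\rho\big)\,dx<\infty$ for every compact $K$.
\end{enumerate}
Condition (B2) says that the number of particles and the Fisher information are finite per unit volume.

We will integrate many translates of a closed form at once, in a large region. The resulting primitives may be very large, but together they carry a bounded amount of information per unit volume. The next lemma uses this to make them small while hardly changing their gradients.

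\subsection{A lemma on random vectors}

Let $\xi$ be a bounded random vector in $\R^N$, let $\mathcal G$ be a $\sigma$-algebra, and let $Z$ be a standard Gaussian vector independent of both. We denote mutual information by $\Inf$. The identity of Guo, Shamai and Verd\'u \cite{GSV}, applied conditionally on $\mathcal G$, states that
\begin{equation}\label{immse}
2\Inf(\xi;\xi+Z\mid\mathcal G)=\int_0^1\E\big|\xi-\E(\xi\mid\mathcal G,\xi+t^{-1/2}Z)\big|^2dt .
\end{equation}

\begin{lemma}\label{denoise}
Suppose that $\Inf(\xi;\xi+Z\mid\mathcal G)\le bN$ with $b>0$, and let $0<\eta<1$. There is a smooth map $T\colon\R^N\to\R^N$, depending $\mathcal G$-measurably on the sample point, whose Jacobian $T'$ is symmetric and which satisfies
\[
0\le T'\le2,\qquad\E\tr T'(\xi)\le4\sqrt\eta\,N,\qquad\E|\xi-T(\xi)|^2\le4e^{2b/\eta}N .
\]
\end{lemma}

\pf For some $t\in[e^{-2b/\eta},1]$, the integrand in \eqref{immse} is at most $\eta N/t$. Put $\sigma:=t^{-1/2}$, $w:=\xi+\sigma Z$, and write $\E(\xi\mid\mathcal G,w)=T_0(w)$. Then $\E|\xi-T_0(w)|^2\le\eta\sigma^2N$.

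The map $T_0$ is smooth and bounded. Its Jacobian is $\sigma^{-2}$ times the conditional covariance matrix of $\xi$, so $T_0'\ge0$. We obtain an upper bound by Minty's change of variables \cite{Mi}. The map $\Psi:=\frac12({\rm id}+T_0)$ is a diffeomorphism, and $T_1:=T_0\circ\Psi^{-1}$ has the Jacobian $2T_0'(1+T_0')^{-1}$, which lies between $0$ and $2$.

The point $\xi+\sigma Z/2$ differs from $\Psi(w)$ by $\frac12(\xi-T_0(w))$, and $T_1(\Psi(w))=T_0(w)$. Since $T_1$ is 2-Lipschitz,
\[
|T_1(\xi+\sigma Z/2)-\xi|\le2|T_0(w)-\xi| .
\]
Let $T(y)$ be the average of $T_1(y+\sigma Z/2)$ over $Z$. The last of the asserted bounds follows from Jensen's inequality. Gaussian integration by parts gives
\[
\E\tr T'(\xi)=\frac2\sigma\,\E\langle Z,T_1(\xi+\sigma Z/2)-\xi\rangle\le4\sqrt\eta\,N .\quad\blacksquare
\]

\subsection{Closed 1-forms}

\begin{theorem}\label{degone}
Let $\mu$ be $G$-invariant and satisfy {\rm(B1)} and {\rm(B2)}. A form $W\in\Ker\dd_1$ belongs to $\overline{\Ran\dd_0}$ if and only if $W_1^\gamma$ is exact on $O_1(\gamma)$ for a.e.\ $\gamma$. In particular, $\HH^1_\mu=0$ if $H^1(X,\R)=0$.
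\end{theorem}

\pf The condition is necessary, because a limit of exact forms in $L^2_{\rm loc}$ has no periods.

Assume that it holds. The complement of $O_m(\gamma)$ in $X^m$ is empty or has codimension at least three. So $O_m(\gamma)$ is connected and $H^1(O_m(\gamma),\R)=H^1(X,\R)^m$. Restricting $W_m^\gamma$ to the slices on which a single point varies, we see that its class is zero. Thus $W_m^\gamma$ has a primitive in the Sobolev space $W^{1,2}_{\rm loc}(O_m(\gamma))$. A permutation of the variables changes the primitive by a constant, and this constant is zero because the permutation has finite order.

{\it Step 1: primitives in a large region.} Fix $\eps>0$. Let $W'$ be obtained from $W$ by deleting the components at the points outside a compact set $K$, and by setting it equal to zero where $|W|>L$. Choose $K$ and $L$ so that $\|W-W'\|<\eps$. Each point of $X$ lies in at most $k$ translates of $K$, for some finite $k$.

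Lift a smooth triangulation of $X/G$, and let $C$ be a fundamental domain made of finitely many simplices. For a finite set $A\subset G$, put
\[
N:=|A|,\qquad\Lambda:=\bigcup_{g\in A}gC .
\]
Let $\mathcal G$ be generated by $\gamma\setminus\Lambda$ and $|\gamma_\Lambda|$, and let $\nabla_\Lambda$ be the gradient with respect to the points in $\Lambda$. Let $J_0(\gamma)$ be the matrix whose rows, indexed by $g\in A$, are the components of the translated form $gW$ at the points of $\gamma_\Lambda$. Define $J'$ from $W'$ in the same way. With $|\cdot|$ denoting the Hilbert--Schmidt norm,
\begin{equation}\label{rows}
\E|J_0|^2\le N\|W\|^2,\qquad\E|J_0-J'|^2\le\eps^2N,\qquad\|J'\|_{\rm op}^2\le kL^2 .
\end{equation}
The last bound holds because each row has norm at most $L$ and each point contributes to at most $k$ rows.

Apply the first paragraph to $gW$ and the configuration $\gamma\setminus\Lambda$. It shows that each row of $J_0$ is the gradient $\nabla_\Lambda$ of a function on $\Gamma_X$. We make this function measurable by requiring its lower median given $\mathcal G$ to be zero. Truncating these functions at a high level, we get a bounded map $\xi\colon\Gamma_X\to\R^N$ whose Jacobian $J:=\nabla_\Lambda\xi$ satisfies $|J|\le|J_0|$ and $\E|J-J_0|^2\le\eps^2N$.

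{\it Step 2: the information bound.} We claim that
\begin{equation}\label{info}
\Inf(\xi;\xi+Z\mid\mathcal G)\le bN
\end{equation}
with $b$ independent of $A$. Let $\mathbf n$ be the list of the numbers of points in the simplices of $\Lambda$. These numbers have uniformly bounded means, so the entropy of $\mathbf n$ is $O(N)$. By the chain rule, it is enough to prove \eqref{info} with the additional conditioning on $\mathbf n$.

Given $\mathcal G$ and $\mathbf n$, order the points of each simplex at random. The tuple $\bar x$ then has a density $p$, proportional to $\rho_m(\cdot,\gamma\setminus\Lambda)$, with respect to the normalized volume on a product of simplices. This product satisfies the logarithmic Sobolev inequality
\[
\int f^2\log\frac{f^2}{\int f^2}\le C_0\int|\nabla f|^2,\qquad f\in W^{1,2},
\]
with $C_0$ depending only on the triangulation. Indeed, the inequality holds on a cube, is stable under bi-Lipschitz maps, and passes to products with the same constant; see \cite[Chapter~5]{BGL}.

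Let $\varphi$ be the standard Gaussian density on $\R^N$, and put $f_y(\bar x):=\big(p(\bar x)\varphi(y-\xi(\bar x))\big)^{1/2}$. Then
\[
\int dy\int|\nabla f_y|^2=\frac14\int\big(|\nabla\log p|^2+|J|^2\big)\,p .
\]
By \eqref{gnz}, the expectation of the right side is $\frac14\E\int_\Lambda|\nabla\rho|^2\rho^{-1}dx+\frac14\E|J|^2$. This is $O(N)$ by (B2) and invariance. In particular, $f_y\in W^{1,2}$ for a.e.\ $y$; in the singular case the collision set is removable, since its codimension is at least two.

Apply the logarithmic Sobolev inequality to $f_y$ and integrate over $y$. The left side becomes the conditional mutual information of $\xi$ and $\xi+Z$ plus the nonnegative term $\int p\log p$. This proves \eqref{info}.

{\it Step 3: reducing the primitives.} Apply Lemma~\ref{denoise} with $\eta$ so small that $8kL^2\sqrt\eta\le\eps^2$. Put $(F_g)_{g\in A}:=\xi-T(\xi)$ and $B:=T'(\xi)$. Then
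\[
\nabla_\Lambda F-J_0=(J-J_0)-B(J-J')-BJ' .
\]
By \eqref{rows}, $\E|BJ'|^2\le kL^2\,\E\tr B^2\le2kL^2\,\E\tr B\le\eps^2N$. Therefore
\begin{equation}\label{avg}
\sum_{g\in A}\E|\nabla_\Lambda F_g-(gW)_\Lambda|^2\le36\eps^2N,\qquad\sum_{g\in A}\E F_g^2\le C_1N,
\end{equation}
where $C_1$ does not depend on $A$.

{\it Step 4: passage to infinite volume.} Let $K_j$ be relatively compact open sets increasing to $X$. By amenability, we can choose $A$ so that $gK_j\subset\Lambda$ for more than half of the elements $g\in A$. By \eqref{avg} and Chebyshev's inequality, for one of these elements the translate $F^{(j)}:=g^{-1}F_g$ satisfies
\[
\E|\nabla_{K_j}F^{(j)}-W_{K_j}|^2\le144\eps^2,\qquad\|F^{(j)}\|^2\le4C_1 .
\]
Extend $\nabla_{K_j}F^{(j)}$ by zero to the points outside $K_j$. By weak compactness and Mazur's lemma, convex combinations of the pairs $(F^{(j)},\nabla_{K_j}F^{(j)})$, with indices tending to infinity, converge in $L^2$ to a pair $(F,U)$. The identities of Definition~\ref{weak} are local, so they pass to the limit. Hence $\dd_0F=U$ and $\|U-W\|\le12\eps$.\epf

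We recall a theorem of Cheeger and Gromov \cite{CG}, in the de Rham form provided by \cite{Dod}: on an amenable covering of a compact manifold, the natural map $\KK^{(k)}\to H^k(X,\R)$ is injective.

\begin{corollary}\label{cordeg}
If $\mu$ is $G$-invariant and satisfies {\rm(A1)}, {\rm(B1)} and {\rm(B2)}, then $\HH^1_\mu\simeq\HH^0_\mu\otimes\KK^{(1)}$.
\end{corollary}

\pf The map $I$ and Lemma~\ref{max} require only (A1). By that lemma, $\HH^0_\mu$ consists of the $F\in\LL$ for which $F(\gamma+y)$ does not depend on $y$, and $I^{-1}(\HH^0_\mu\otimes\KK^{(1)})$ consists of closed forms. By Theorem~\ref{degone} and the Cheeger--Gromov theorem, this space meets $\overline{\Ran\dd_0}$ only in zero.

Now let $W\in\Ker\dd_1$, and let $\alpha(\gamma)\in\KK^{(1)}$ be the harmonic part of $W_1^\gamma\in L^2\Omega^1(X)$. The forms $\alpha(\gamma)$ and $W_1^\gamma$ have the same de Rham class. Since $W_2^\gamma$ is closed, the class of $W_1^{\gamma+y}$ does not depend on $y$, and hence neither does $\alpha(\gamma+y)$. Thus $\alpha\in\HH^0_\mu\otimes\KK^{(1)}$, and $W-I^{-1}\alpha\in\overline{\Ran\dd_0}$ by Theorem~\ref{degone}.\epf

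The corollary applies to the invariant Gibbs measures of Example~\ref{wr} for all $\beta$ and $z$.

\begin{example}\rm
{\bf Ruelle measures.} Let $\phi$ be a superstable pair potential on $\R^d$ which is $C^1$ either everywhere or, if $d\ge3$, away from the origin. Assume that $|\nabla\phi|^2e^{-\phi}$ is bounded, and that $|\phi|+|\nabla\phi|=O(|x|^{-d-s})$ at infinity for some $s>0$. Every positive multiple of the Lennard-Jones potential $|x|^{-12}-|x|^{-6}$ in $\R^3$ is of this kind.

By \cite{Ru}, for every $z>0$ there are translation invariant Gibbs measures whose $m$th correlation functions are bounded by $C^m$. Let $\mu$ be any of them. Then $\sum_{y\in\gamma}\psi(y)$ has all exponential moments whenever $\psi$ is bounded and integrable. Take $\psi(x)=C'(1+|x|)^{-d-s}$ with $\phi\ge-\psi$ and $|\nabla\phi|e^{-\phi/2}\le\psi$. With $\Theta:=\sum_{y\in\gamma}\psi(x-y)$, we get
\[
\rho+|\nabla\rho|^2/\rho\le z(1+\Theta^2)e^{\Theta}.
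\]
This gives (B2). Condition (B1) follows from the locally uniform convergence of the sums defining $\log\rho$ and its gradient. Hence $\HH^1_\mu=0$, whether or not the Gibbs measure is unique.
\end{example}

\section{Measures with additional cohomology}

\subsection{A class of degree two over Euclidean space}

For $X=\R^d$ we have $\KK=0$. The next theorem therefore shows that (A2) cannot be omitted from Theorem~\ref{main}, and that Theorem~\ref{degone} has no analogue in degree two.

\begin{theorem}\label{cox}
For every $d\ge1$ and $0<\eps<1$, there is a $\Z^d$-invariant Gibbs measure on $\Gamma_{\R^d}$ which satisfies $|\rho-1|\le\eps$, {\rm(B1)} and {\rm(B2)}, and for which $\HH^2_\mu\ne0$ and $\HH^2_{\mu,\min}\ne0$.
\end{theorem}

The measure is a Poisson measure with a random intensity. Near each lattice site, the intensity encodes a point of the mapping telescope of the doubling map of the circle, capped by a disc. This telescope carries a 2-cycle of finite energy.\vspace{2mm}

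\pf {\it Step 1: the measure.} Choose a nonzero complex function $h=-\partial_1\varphi$, with $\varphi\in C_0^\infty((0,1)^d)$, such that $|h|\le\eps/2$ and $\int h^2=0$. For $k\ge1$, compress it in the first variable to a function $h_k$ supported in the slab $\frac1{k+1}<x_1<\frac1k$. Then $h_k=\delta j_k$ for a smooth 1-form $j_k$ supported in the same slab, and
\[
|j_k|\le C,\qquad|\nabla h_k|\le Ck^2,\qquad b_k:=\tfrac12\int|h_k|^2\asymp k^{-2}.
\]
Put $N_k:=k^{10}$ and $S_k:=\{2^ie_1:1\le i\le N_k\}\subset\Z^d$. The differences $u-w$ of distinct elements of $S_k$ are pairwise distinct.

Let $\Sigma$ be the compact group of sequences $\theta=(\theta_k)_{k\ge1}$ in $\R/2\pi\Z$ with $\theta_k=2\theta_{k+1}$, and let $d\theta$ be its Haar probability measure. This measure is preserved by the flow $\theta_k\mapsto\theta_k+2^{-k}t$, whose generator we call $\partial_t$. Give the sites $v\in\Z^d$ independent marks $(r^v,\theta^v)\in[0,\infty)\times\Sigma$ with the law $e^{-r}dr\,d\theta$.

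Fix $g\in C_0^\infty(-1,1)$ with $0\le g\le1$ and $g=1$ on $[-\frac12,\frac12]$. Fix also a smooth compactly supported map $s\colon\C\to\C$ with $|s|\le2$ and $s(z)=z$ for $|z|\le\frac32$. Define
\begin{gather*}
y_k^v:=g(r^v-k)e^{i\theta^v_k},\qquad q_k^u:=s\Big(\sum_{w\in S_k}y_k^{u-w}\Big),\\
J:=\sum_{k\ge1}\sum_{u\in\Z^d}\operatorname{Re}\big(\overline{q_k^u}\,j_k(\cdot-u)\big),\qquad\lambda:=1+\delta J .
\end{gather*}
Given the marks, let $\gamma$ be a Poisson process with intensity $\lambda$, and let $\mu$ be the law of $\gamma$. The Mecke identity gives \eqref{gnz} with $\rho_m(\bar x,\gamma)=\E(\prod_i\lambda(x_i)\mid\gamma)$. We have $|\lambda-1|\le\eps$. Since $q_k^u\ne0$ with probability at most $N_ke^{1-k}$, the supremum of $|\nabla\lambda|$ over a unit cube has all moments. So $|\rho-1|\le\eps$, and (B1), (B2) hold.

{\it Step 2: recovering the mark at the origin.} Write $r,\theta,y_k$ for $r^0,\theta^0,y^0_k$. The estimates of this step hold conditionally on $(r,\theta)$, uniformly in its value. Put
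\[
Y_k(\gamma):=\frac1{b_kN_k}\sum_{u\in S_k}\sum_{x\in\gamma}h_k(x-u).
\]
Given all the marks, $Y_k$ has the mean $N_k^{-1}\sum_{u\in S_k}q_k^u$. Call $u\in S_k$ {\it spoiled\/} if $y_k^{u-w}\ne0$ for some $w\in S_k\setminus\{u\}$. If $u$ is not spoiled, then $q_k^u=y_k$. By the choice of $S_k$, its elements are spoiled independently, each with probability at most $N_ke^{1-k}$.

Fix a small $\eps_0>0$. Let $\nu$ be the largest $k$ with $|Y_k-y_k|\ge\eps_0$, or zero if there is none. Hoeffding's inequality for the number of spoiled sites and Bernstein's inequality for the Poisson integral give
\begin{equation}\label{tail}
\mathbb P(\nu\ge k\mid r,\theta)\le Ce^{-k^2}.
\end{equation}
Also, $|\dd Y_k|^2$ is at most $Ck^8N_k^{-2}$ times the number of points in $N_k$ unit cubes. So each moment of $|\dd Y_k|$ is bounded uniformly in $k$.

{\it Step 3: a closed form.} Let $\chi\colon\C\to[0,1]$ be smooth, equal to $0$ for $|z|\le\frac13$ and to $1$ for $|z|\ge\frac23$. Let $\vartheta$ be a smooth $2\pi$-periodic function equal to the identity near $0$. On $\C^2$, consider the 1-form
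\[
\zeta:=\chi(z)\big[(1-\chi(w))\,d\arg z+\vartheta(2\arg w-\arg z)\,d\chi(w)\big].
\]
It is bounded together with all its derivatives. Put
\[
A_k:=2^k(Y_k,Y_{k+1})^*\zeta,\qquad A:=\sum_{k\ge1}A_k,\qquad W:=\sum_{k\ge1}\dd A_k .
\]
The terms with $k>\max(\nu,r)+1$ vanish. So $A$ is square integrable on each event $\{r\le R\}$. Adding finitely many points changes $Y_k$ by $O(k^{-8})$, and hence $dA_m^\gamma=W_m^\gamma$ for a.e.\ $\gamma$.

If $\eps_0$ is small enough, then
\begin{equation}\label{cancel}
\sum_{k>l}\dd A_k=0\qquad\text{whenever $l\ge\nu$ and $r\notin[l,l+1]$.}
\end{equation}
Indeed, if $r<l$, all the terms vanish. Otherwise $r\in[k,k+1]$ for some $k>l$, and only $A_k$ and $A_{k+1}$ contribute. Write $z=Y_k$ and $w=Y_{k+1}$. If $r\ge k+\frac12$, then $\chi(w)=1$ near the given point, and $A_k+A_{k+1}=2^{k+1}d\arg w$. If $r\le k+\frac12$, then $\chi(z)=1$ near the point, and $2\arg w-\arg z$ is close to $0$ wherever $|w|\ge\frac13$. In this case
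\[
A_k+A_{k+1}=2^k\big[d\arg z+d\big(\chi(w)\vartheta(2\arg w-\arg z)\big)\big].
\]
Both expressions are closed, which proves \eqref{cancel}.

Taking $l=\nu$ or $l=\nu+2$ in \eqref{cancel}, we get $|W|\le\sum_{k\le\nu+2}|\dd A_k|$. By \eqref{tail}, $|W|$ has all moments. Now consider the smooth local forms
\[
W^{(l)}:=\sigma_l\sum_{k\le l}\dd A_k,\qquad\sigma_l:=(1-\chi(Y_l))(1-\chi(Y_{l+1})).
\]
On $\{\nu<l\}$, both $\sigma_l$ and $\dd\sigma_l$ vanish if $r\in[l,l+1]$. So on this event \eqref{cancel} gives $W^{(l)}=\sigma_lW$ and $\dd W^{(l)}=\dd\sigma_l\wedge W$. If in addition $r<l-1$, then $\sigma_l=1$ and $\dd\sigma_l=0$. The event $\{\nu\ge l\}$ is negligible by \eqref{tail}. H\"older's inequality now yields $W^{(l)}\to W$ and $\dd W^{(l)}\to0$ in $L^2$. Thus $W\in\Ker\dd_2^{\min}$.

{\it Step 4: a cycle.} The 1-forms $J_r:=\partial_rJ$ and $J_t:=\partial_tJ$, where we differentiate in the mark at the origin, are smooth and compactly supported. They satisfy
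\[
\|J_r\|_{L^2}\le C(1+r)^5,\qquad\|J_t\|_{L^2}\le C2^{-r}(1+r)^5 .
\]
For a 1-form $B$ and a 2-form $U$ over $\Gamma_{\R^d}$, put
\[
\widehat B(r,\theta):=\E\big((B_1^\gamma,J_t)\mid r,\theta\big),\qquad
\widehat U(r,\theta):=\E\big((U_2^\gamma,J_r\times J_t)\mid r,\theta\big).
\]
By the Mecke identity, $|\widehat U|\le C2^{-r}(1+r)^{10}\,\E(|U|^2\mid r,\theta)^{1/2}$, and likewise for $\widehat B$. Since $\int4^{-r}(1+r)^{20}e^r\,dr<\infty$, the functional
\[
\ell(U):=\int_0^\infty\!\!\int_\Sigma\widehat U\,d\theta\,dr
\]
is bounded on $L^2_\mu\Omega^2$, and $\widehat B\in L^1(dr\,d\theta)$ for $B\in L^2_\mu\Omega^1$.

Suppose that $B$ and $U$ are square integrable on $\{r\le R\}$ for each $R$, and that $dB_2^\gamma=U_2^\gamma$ a.s. Let $\E_0$ and $\lambda_0$ be the expectation and the intensity for $r=0$. Given $(r,\theta)$, the joint law of $\gamma$ and the other marks has the density $L:=\prod_{x\in\gamma}\lambda(x)/\lambda_0(x)$ with respect to $\E_0$. For $r\le R$, only the points in a fixed compact set contribute to this product, and their number bounds the derivatives of $\log L$ up to a constant. We have
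\[
\delta(J_r\times J_t)=\partial_r\lambda\times J_t-J_r\times\partial_t\lambda .
\]
Applying the Mecke identity in the variable of degree zero, we obtain
\[
\widehat U=\E_0\big(B_1^\gamma,(\partial_rL)J_t-(\partial_tL)J_r\big)=\E_0\big(B_1^\gamma,\partial_r(LJ_t)-\partial_t(LJ_r)\big).
\]
Integrate this using Fubini's theorem, the invariance of $d\theta$, and the equality $J_t=0$ at $r=0$. The result is
\begin{equation}\label{stokes}
\int_0^R\!\!\int_\Sigma\widehat U\,d\theta\,dr=\int_\Sigma\widehat B(R,\theta)\,d\theta .
\end{equation}
If $B\in\Dom\dd_1$, the right side is integrable in $R$, so $\ell(\dd B)=0$. Hence $\ell$ vanishes on $\overline{\Ran\dd_1}$.

Finally, apply \eqref{stokes} to $B=A$, $U=W$ and an integer $R=k\ge2$. For $r=k$, we have $y_k=e^{i\theta_k}$ and $y_{k\pm1}=0$, and $J_t$ is supported in the slabs of level $k$. By the Mecke identity, $\widehat A(k,\theta)$ is the conditional mean of $\langle A,V\rangle$, where $V:=(J_t(x)/\lambda(x))_{x\in\gamma}$. Among the functions $Y_j$, only $Y_k$ varies in the direction $V$.

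Given all the marks, the variable $\dot Y_k:=2^k\langle\dd Y_k,V\rangle$ has the mean $N_k^{-1}\sum_{u\in S_k}2^k\partial_tq_k^u$ and a variance $O(k^{-2})$. The summands are bounded, and equal $ie^{i\theta_k}$ when $u$ is not spoiled. So $\dot Y_k-ie^{i\theta_k}\to0$ in $L^2$. We always have $|\langle A,V\rangle|\le C|\dot Y_k|$, and on $\{\nu<k-1\}$ the number $\langle A,V\rangle$ is the imaginary part of $\dot Y_k/Y_k$. Since $Y_k-e^{i\theta_k}\to0$ in probability, $\widehat A(k,\theta)\to1$ uniformly in $\theta$. Thus $\ell(W)=1$, and $W\notin\overline{\Ran\dd_1}$.\epf

\subsection{A class produced by collisions}

Let $X$ be the universal covering of $\mathbb T^4\#\C P^2$, with a lifted metric. The deck group is $\Z^4$. The Cheeger--Gromov theorem and the Hodge star give $\KK^{(1)}=\KK^{(3)}=0$. So the Poisson measure has no cohomology in odd degrees.

\begin{theorem}\label{collision}
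Let $\phi\ge0$ be a symmetric pair potential of finite range on this manifold. Assume that $\phi$ is finite and continuous off the diagonal, and that $e^{-\phi(x,y)}\le C\operatorname{dist}(x,y)^8$. Then $\HH^5_\mu\ne0$ and $\HH^5_{\mu,\min}\ne0$ for every activity $z>0$ and every corresponding Gibbs measure $\mu$.
\end{theorem}

An example is any positive multiple of $\operatorname{dist}(x,y)^{-12}$, smoothly cut off at a small distance. Gibbs measures for positive potentials on manifolds are among the examples of \cite{ADKL}.\vspace{2mm}

\pf Identify a neighbourhood of the diagonal $\Delta\subset X^2$ with a disc bundle $\pi\colon\{|v|<3\eps\}\to X$ by the map $(p,v)\mapsto(\exp_pv,\exp_p(-v))$. Let $\psi$ be a global angular form \cite[\S11]{BT}. This is a 3-form pulled back from the unit sphere bundle, with integral one over each fibre, such that $d\psi$ is pulled back from $X$. In particular, $|\psi|=O(|v|^{-3})$ locally in $p$.

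Let $S\subset X$ be one of the copies of $\C P^1$. Its self-intersection number is one, so there is a closed $\alpha\in\Omega_0^2(X)$ with $\int_S\alpha=1$. Take a smooth cutoff $\chi(|v|)$ equal to $1$ for $|v|\le\eps$ and to $0$ for $|v|\ge2\eps$, and put $\beta_0:=\chi\,\pi^*\alpha\wedge\psi$. As $X$ has no nonzero 6-forms, $d\beta_0=d\chi\wedge\pi^*\alpha\wedge\psi$ off $\Delta$. This is a smooth, closed, compactly supported form on $X^2$.

We have $H^3_c(X)\simeq H_1(X)=0$ and $H^4_c(X)=\R$. So the K\"unneth formula gives
\[
d\beta_0=\alpha_1\times\omega+\omega\times\alpha_2+d\tau,
\]
where $\alpha_1,\alpha_2\in\Omega^2_0(X)$ are closed, $\omega\in\Omega^4_0(X)$ and $\tau\in\Omega_0^5(X^2)$. A $\Z^4$-covering of a compact manifold is transient \cite{LS}. Hence the Green potential of $*\omega$ has finite energy, and $\omega=d\kappa$ for a smooth $\kappa\in L^2\Omega^3(X)$. The form $\beta_1:=\alpha_1\times\kappa+\kappa\times\alpha_2+\tau$ is smooth and square integrable on $X^2$, and $\beta_0-\beta_1$ is closed off $\Delta$.

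Consider the 5-cycle $Y:=\{(p,v):p\in S,\ |v|=\eps\}$. We have $\int_Y\beta_0=1$. By Stokes' theorem $\int_Y\beta_1=0$, because $d\beta_1=0$ for $|v|\le\eps$. The exchange of the two points acts on $Y$ by the antipodal map of the fibres $S^3$, which preserves orientation. So the symmetrization $\beta$ of $\beta_0-\beta_1$ is closed off $\Delta$ and satisfies $\int_Y\beta=1$. Put
\[
W(\gamma):=\sum_{\{x,y\}\subset\gamma}\beta(x,y).
\]

A form of degree at least five on $X^2$ has positive degree in both variables. For a symmetric form $\beta'$ of this kind, the terms of the sum over pairs are therefore orthogonal. Since $\rho_2\le z^2e^{-\phi}$, \eqref{gnz} gives
\[
\E\Big|\sum_{\{x,y\}\subset\gamma}\beta'(x,y)\Big|^2\le\frac{z^2}2\int_{X^2}|\beta'|^2e^{-\phi}.
\]
Cut $\beta$ off symmetrically at infinity, using completeness, and then near $\Delta$, using cutoffs with gradient $O(|v|^{-1})$. As $|v|^{-8}e^{-\phi}$ is bounded, this produces $\beta^{(k)}\in\Omega_0(X^2\setminus\Delta)$ with $\beta^{(k)}\to\beta$ and $d\beta^{(k)}\to0$ in $L^2(e^{-\phi})$. Hence $W\in\Ker\dd_5^{\min}$.

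If $W$ belonged to $\overline{\Ran\dd_4}$, then for a.e.\ $\gamma$ the form $W_2^\gamma=\beta$ would be a limit of exact forms in $L^2_{\rm loc}(O_2(\gamma))$, and would have no periods there. But a configuration misses any given compact set with positive probability, so $Y\subset O_2(\gamma)$ with positive probability. This contradicts $\int_Y\beta=1$.\epf

\section{Appendix: Proof of Lemma \ref{min}}

Let $P$ be a $d$-complex with supports in a compact set $K$, and let $u\in\mathcal C(P)$. For $\omega\in\Omega^1_0(X)$,
\[
D(\delta\omega)u=D(\Pi_P\delta\omega)u=\sum_l(\omega,df_l)D(f_l)u .
\]
So \eqref{test} holds with $u'=Q_Pu$, that is, $Qu=Q_Pu$.

Next we show that $u\in\Dom Q_{\min}$. Let $F$ be a coefficient of $u$. For a.e.\ $\gamma$, the function $x\mapsto D_xF(\gamma)$ belongs to $P^0$. By symmetry, the function $\bar x\mapsto D_{x_1}\cdots D_{x_m}F(\gamma)$ is an element $F_m(\gamma)$ of $(P^0)^{\otimes m}$. Inclusion--exclusion gives
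\[
F(\gamma)=\sum_{m\ge0}\frac1{m!}\sum_{\bar x\in\gamma_K^{(m)}}F_m(\gamma\setminus K)(\bar x)\qquad\text{a.e.}
\]
Since $D_xF=0$ for $x\notin K$, the function $\gamma\mapsto F_m(\gamma\setminus K)$ is unchanged when a point is added anywhere. It is therefore $\mathcal T$-measurable, and so constant. Thus $W:=I^{-1}u$ has a version that depends only on $\gamma_K$ and whose pullbacks to all $X^m$ are smooth.

Choose $\varphi\in C_0^\infty(X)$ equal to $1$ on $K$. With $\theta$ as in \eqref{cut}, put
\[
\theta_k(\gamma):=\theta\Big(k^{-1}\sum_{x\in\gamma}\varphi(x)^2\Big).
\]
Then $|\dd\theta_k|^2\le C/k$, and $\theta_k$ vanishes when $|\gamma_K|\ge2k$. So the forms $\theta_kW$ are smooth and local, and they converge to $W$ in the graph norm of $\dd$. This proves the first assertion.

For the second, let $W$ be smooth and local, with $W(\gamma)=W(\gamma_K)$. By inclusion--exclusion again,
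\[
W(\gamma)=\sum_{m\ge0}\frac1{m!}\sum_{\bar x\in\gamma^{(m)}}w_m(\bar x),\qquad
w_m(\bar x):=\sum_{\eta\subset\{x_1,\dots,x_m\}}(-1)^{m-|\eta|}W(\eta).
\]
The form $w_m$ is smooth and supported in $K^m$, and $|w_m|+|dw_m|\le C3^m$. The series and its exterior derivative are therefore dominated by $C4^{|\gamma_K|}$. This bound is square integrable, because \eqref{gnz} and (A1) give $\E\,16^{|\gamma_K|}\le e^{15c\vol K}$. So the series converges in the graph norm.

Each $w_m$ is a $C^1$-limit of finite sums of products $\omega_1\times\dots\times\omega_m$, with homogeneous $\omega_i\in\Omega_0(X)$ supported in a fixed compact set. Hence the forms \eqref{poly} with such factors span a core for $\dd^{\min}$. If $\omega_1,\dots,\omega_l$ are functions and the other factors have positive degree, then
\[
IW_{\omega_1,\dots,\omega_m}=W_{\omega_1,\dots,\omega_l}\otimes\omega_{l+1}\cdots\omega_m .
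\]
This element belongs to $\mathcal C(P)$ for every $d$-complex $P$ that contains all the $\omega_i$.\epf

\end{document}
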